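# Overlap Graphs of Subtrees: Attachment Digraphs and Hardness of Recognition

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is a subtree overlap graph if its vertices can be represented by subtrees of a tree so that two vertices are adjacent exactly when their subtrees intersect and neither contains the other. These graphs coincide with the subtree filament graphs of Gavril (2000). The complexity of recognizing them has remained open, with hardness known only when the host tree is restricted. We prove that recognition is NP-complete. To do so, we use a digraph resembling the attachment digraph, which Peters, Yu, Chan, and Elkind (2022) use to study preferences single-peaked on a tree. We then show that it is NP-hard even to distinguish graphs that have no representation from graphs that have two very simple ones: one by paths in a tree of maximum degree 3, and one by subtrees of a caterpillar. Consequently, recognition is NP-complete for overlap graphs of paths in a tree, and NP-hard for every class between interval filament graphs and subtree overlap graphs.

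## 1. Introduction

Many hard graph problems become easy when the graph comes with a geometric representation. To use the resulting algorithms, one must be able to decide whether a representation exists, and to find it.

For several classic representations this can be done efficiently. The intersection graphs of subtrees of a tree are the chordal graphs (Gavril, 1974), which can be recognized in linear time (Rose, Tarjan, & Lueker, 1976). Two sets *overlap* if they intersect and neither contains the other. The overlap graphs of intervals are the circle graphs, which can be recognized in polynomial time (Bouchet, 1987).

Overlap graphs of subtrees generalize both classes. They also include all cocomparability, circular-arc, polygon-circle, and interval filament graphs. Gavril (2000) studied them in the form of *subtree filament graphs*, and Enright and Stewart (2007) proved that the two definitions agree. Despite the breadth of the class, maximum weight cliques and independent sets can be found in polynomial time when a representation is supplied (Gavril, 2000).

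However, it has not been known whether a representation can be found efficiently. Enright and Pergel (2022) state the recognition problem as open, and prove hardness for subclasses in which the host tree has few leaves or small degree. Their results do not cover a host tree that may branch freely.

**Our Contribution.** We settle the problem.

- Recognizing subtree overlap graphs is NP-complete (Theorem 4.1). This remains true if no three subtrees may form a chain under inclusion. If no two may do so, one obtains the chordal graphs.
- It is NP-hard to distinguish graphs with no representation from graphs that have both a representation by paths in a tree of maximum degree 3 and a representation on a caterpillar (Theorems 5.1 and 6.1). Thus every class between these extremes is hard to recognize.

Our construction of host trees resembles an idea of Peters et al. (2022), who build on work of Trick (1989). They too seek a tree in which given sets are connected, namely the initial segments of voters' rankings. They grow the tree one leaf at a time, attach each leaf to a node in an intersection of admissible sets, and record the process in an acyclic *attachment digraph*. Questions about trees then become local questions about this digraph.

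We describe overlap representations in a similar way, and borrow their terminology. For a preference profile, the digraph can be computed from the input. For an overlap graph, the edges force only some of the arcs. The remaining arcs stand for containments and must be chosen, and we show that this choice encodes satisfiability.

**Related Work.** Pergel (2007) proved that recognition is NP-complete for polygon-circle graphs and for interval filament graphs. The latter are exactly the overlap graphs of subtrees of caterpillars (see Enright & Stewart, 2015). For fixed $k\ge3$, Enright and Pergel (2022) proved NP-completeness for subtrees of a tree with $k$ leaves, and for paths in a tree of maximum degree $k$. They also treat subdivisions of a given tree. Our theorems imply the results for interval filament graphs and for overlap graphs of paths in bounded-degree trees. They do not imply the others.

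The characterization in Section 3 is an ordered form of a known one: subtree overlap graphs are the complements of cochordal-mixed graphs (Gavril, 2000; Enright & Stewart, 2007). We prove the form that we need. The way containments propagate in our reductions goes back to Gallai's (1967) work on transitive orientations.

## 2. Preliminaries

Graphs are finite and simple. We speak of *vertices* of the input graph $G=(V,E)$ and of *nodes* of a host tree.

**Trees.** A *subtree* is a nonempty connected set of nodes. We write $[x,y]$ for the node set of the path from $x$ to $y$. A *caterpillar* is a tree obtained from a path by attaching leaves to its nodes.

**Models.** A *model* of $G$ on a tree $T$ assigns a subtree $S(v)$ to each $v\in V$ so that $uv\in E$ if and only if $S(u)$ and $S(v)$ overlap. Thus the subtrees of non-adjacent vertices are disjoint or *nested*, meaning that one contains the other.

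> **Subtree Overlap Recognition**
>
> *Instance:* A graph $G$.
>
> *Question:* Does $G$ have a model on some tree?

Our arguments that a graph has no model rest on three elementary facts. The first two are standard.

**Lemma 2.1.** *Every model of $G$ has the following properties.*

*(a) If $S(u)\subseteq S(v)$, and $x$ is adjacent to $u$ but not to $v$, then $S(x)\subseteq S(v)$.*

*(b) If $S(u)\cap S(v)=\varnothing$, and $x,y$ are common neighbors of $u$ and $v$, then $S(x)\cap S(y)\ne\varnothing$.*

*(c) Let $U,U'$ be disjoint vertex sets, each inducing a connected subgraph with at least two vertices. Suppose that $v\in U$ has no neighbor in $U'$ and that $v'\in U'$ has no neighbor in $U$. If $x$ has a neighbor in $U'$ and $x'$ has a neighbor in $U$, then $S(x)\subseteq S(v)$ and $S(x')\subseteq S(v')$ cannot both hold.*

*Proof.* (a) The set $S(x)$ meets $S(u)$, so it meets $S(v)$. Hence $S(x)$ and $S(v)$ are nested. If $S(v)\subseteq S(x)$, then $S(u)\subseteq S(x)$, although $u$ and $x$ are adjacent.

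(b) Some edge of $T$ separates $S(u)$ from $S(v)$. Both $S(x)$ and $S(y)$ contain the ends of this edge.

(c) Suppose that both inclusions hold. Repeated use of (a) gives $S(y)\subseteq S(v)$ for all $y\in U'$, and $S(y)\subseteq S(v')$ for all $y\in U$. A neighbor $y\in U'$ of $v'$ then satisfies $S(y)\subseteq S(v)\subseteq S(v')$, a contradiction. ∎

## 3. Structure of Models: The Attachment Digraph

Let $D$ be a digraph on $V$. Two vertices are *joined* if $D$ has an arc between them in either direction. An arc is *forced* if its ends are adjacent in $G$, and *free* otherwise.

**Definition 3.1.** An acyclic digraph $D$ on $V$ is an *attachment digraph* for $G$ if:

1. every two adjacent vertices of $G$ are joined;
2. every two out-neighbors of a vertex are joined;
3. whenever $(u,v)$ is a free arc, every vertex $x\neq v$ that is joined to $u$ is joined to $v$;
4. whenever $(u,v)$ and $(v,x)$ are free arcs, so is $(u,x)$.

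Informally, the out-neighbors of $u$ are the subtrees to which $u$ must be attached when it is inserted. A free arc $(u,v)$ says that $u$ lies inside $v$.

We first show how extra leaves remove unwanted containments. This device is known from the work of Enright and Stewart (2007, 2015).

**Lemma 3.2.** *Let $R(v)$, $v\in V$, be subtrees of a tree $T_0$, and let $\prec$ be a strict partial order on $V$. Suppose that*

*(i) $u\prec v$ implies $R(u)\subseteq R(v)$, and*

*(ii) distinct vertices $u,v$ are adjacent if and only if they are incomparable and $R(u)\cap R(v)\ne\varnothing$.*

*Then $G$ has a model on a tree obtained by attaching leaves to nodes of $T_0$, in which $S(u)\subseteq S(v)$ if and only if $u\preceq v$.*

*Proof.* For each $u$, attach a new leaf $u^*$ to a node of $R(u)$. Put
$$S(v)=R(v)\cup\{u^*:u\preceq v\}.$$
By (i), this set is connected. Also by (i), $S(u)$ meets $S(v)$ exactly when $R(u)$ meets $R(v)$. If $u\preceq v$, then $S(u)\subseteq S(v)$ by (i) and transitivity. Otherwise $u^*\in S(u)\setminus S(v)$. By (ii), we have a model. ∎

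**Theorem 3.3.** *A graph has a model if and only if it has an attachment digraph. Every attachment digraph yields a model whose containments between subtrees of distinct vertices are exactly its free arcs.*

*Proof.* Let $D$ be an attachment digraph, and order $V$ so that all arcs point to earlier vertices. Start with a one-node tree and process the vertices in order. For the current vertex $v$, let
$$B(v)=\bigcap_{(v,x)\in D}R(x).$$
If $v$ is a sink, let $B(v)$ be the whole current tree. Attach a new leaf $v^\circ$ to any node of $B(v)$. Set $R(v)=\{v^\circ\}$, and add $v^\circ$ to $R(x)$ for each out-neighbor $x$ of $v$.

The set $B(v)$ is nonempty. Indeed, if $y$ is the last out-neighbor of $v$, then by condition 2 it has an arc to every other out-neighbor of $v$, so $y^\circ\in B(v)$. All sets remain connected, and at the end
$$R(x)=\{x^\circ\}\cup\{v^\circ:(v,x)\in D\}.$$
By condition 2, two of these sets meet exactly when their vertices are joined.

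Write $u\prec v$ if $(u,v)$ is a free arc. By acyclicity and condition 4, this is a strict partial order. If $u\prec v$ and $(x,u)\in D$, then $(x,v)\in D$ by condition 3 and acyclicity. Hence $R(u)\subseteq R(v)$. Together with condition 1, this shows that Lemma 3.2 applies.

Conversely, take a model and root its tree. Let $\rho(v)$ be the node of $S(v)$ closest to the root. Order $V$ by nondecreasing depth of $\rho(v)$, putting larger subtrees first in case of ties. Draw an arc $(u,v)$ whenever $v$ precedes $u$ and their subtrees meet. Condition 1 is clear. Every arc $(u,v)$ satisfies $\rho(u)\in S(v)$, which gives condition 2. If $(u,v)$ is free, the two subtrees are nested, and the choice of order gives $S(u)\subseteq S(v)$. Conditions 3 and 4 follow. ∎

## 4. Hardness of Recognition on Arbitrary Trees

In the following reduction, a variable is a pair of non-adjacent vertices, and its value is the direction of the free arc between them. A clause is a 6-cycle, which can be attached provided that one of three such arcs points the right way.

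**Theorem 4.1.** *Subtree Overlap Recognition is NP-complete. Moreover, it is NP-hard to distinguish graphs with no model from graphs with a model in which no three subtrees form a chain under inclusion.*

*Proof.* Definition 3.1 can be checked in polynomial time, so the problem is in NP by Theorem 3.3.

We reduce from 3-SAT, which is NP-hard (Garey & Johnson, 1979). Given a formula $\varphi$, list each of its clauses twice. Let $L$ consist of both literals of every variable. The graph $G$ has a vertex for each member of $L$. For each listed clause $\ell_1\vee\ell_2\vee\ell_3$, it has six further vertices $a_1,a_2,a_3,w_1,w_2,w_3$. Its edges are as follows.

- Distinct literals are adjacent unless they are complementary.
- Within a clause, $a_i$ is adjacent to $w_j$ whenever $i\ne j$. These edges form a 6-cycle.
- Each $a_i$ is adjacent to all of $L$.
- Each $w_i$ is adjacent to all of $L\setminus\{\ell_i\}$.

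Suppose that $\varphi$ has a satisfying assignment. Number the literals of each clause so that $\ell_3$ is true. Order $L$ with the true literals first, and draw an arc from each literal to every earlier one. For each clause, let $L_i=L$ if $\ell_i$ is true, and let $L_i=L\setminus\{\ell_i\}$ otherwise. Add the following arcs.

| Vertex | Out-neighbors |
|---|---|
| $a_3$ | $L$ |
| $w_3$ | $L\cup\{a_3\}$ |
| $a_1$ and $a_2$ | $L\cup\{a_3,w_3\}$ |
| $w_1$ | $L_1\cup\{a_2,a_3\}$ |
| $w_2$ | $L_2\cup\{a_1,a_3\}$ |

The digraph is acyclic, and conditions 1 and 2 can be read from the table. Its free arcs are

- $(\bar\ell,\ell)$ for each true literal $\ell$;
- $(w_i,\ell_i)$ whenever $\ell_i$ is true;
- $(a_1,a_3)$, $(a_2,a_3)$, and $(w_3,a_3)$ in each clause.

A true literal is joined to every other vertex. The vertex $a_3$ is joined to all literals and to the rest of its clause. Thus condition 3 holds. No vertex is both the head and the tail of free arcs, so condition 4 is vacuous. Theorem 3.3 now gives a model with no chain of three subtrees.

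Conversely, suppose that $G$ has a model. Call a literal $\ell$ *selected* if $S(\bar\ell)\subsetneq S(\ell)$. Complementary literals cannot both be selected, so it suffices to find a selected literal in each clause of $\varphi$.

*Step 1. In each listed clause, two of $S(a_1),S(a_2),S(a_3)$ are disjoint.* Otherwise they are pairwise nested, say $S(a_i)\subseteq S(a_j)\subseteq S(a_k)$. The vertex $w_j$ is adjacent to $a_i$ but not to $a_j$. By Lemma 2.1(a), we have $S(w_j)\subseteq S(a_j)\subseteq S(a_k)$. This contradicts the edge $w_ja_k$.

*Step 2. In each listed clause, $S(w_k)$ and $S(\ell_k)$ are nested for some $k$.* Let $S(a_i)$ and $S(a_j)$ be disjoint, and let $k$ be the third index. The non-adjacent vertices $w_k$ and $\ell_k$ are common neighbors of $a_i$ and $a_j$, so Lemma 2.1(b) applies.

*Step 3. Each clause of $\varphi$ has a selected literal.* Apply Lemma 2.1(c) to the 6-cycles of its two copies. It shows that the inclusion from Step 2 cannot have the form $S(\ell_k)\subseteq S(w_k)$ in both copies. So in one copy we have $S(w_k)\subseteq S(\ell_k)$. Since $\bar\ell_k$ is adjacent to $w_k$ but not to $\ell_k$, Lemma 2.1(a) gives $S(\bar\ell_k)\subseteq S(\ell_k)$. The inclusion is strict, because $w_k$ is adjacent to exactly one of these two literals. ∎

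## 5. Hardness for Paths in Low-Degree Trees

In the model of Section 4, the subtree of a literal branches into every clause. To use only paths, we need a separate copy of a variable for each occurrence, and a way to keep the copies consistent.

**Theorem 5.1.** *Given a 3-CNF formula $\varphi$, one can construct in polynomial time a graph $G_\varphi$ with the following properties. If $\varphi$ is satisfiable, then $G_\varphi$ has a model by paths in a tree of maximum degree 3. Otherwise, $G_\varphi$ has no model by subtrees of any tree.*

A *switch* $s$ is a pair of non-adjacent vertices $s^-,s^+$. In a model, it is *on* if $S(s^-)\subseteq S(s^+)$ and *off* if $S(s^+)\subseteq S(s^-)$. It is neither if the two subtrees are disjoint. The next lemma passes this state between switches.

**Lemma 5.2.** *Let $s,t$ be switches with all four edges between them. Let $e^-,e^+$ be two further vertices, adjacent to each other. Suppose that, for each sign $\sigma$, the neighbors of $e^\sigma$ in the two switches are exactly $s^\sigma$ and $t^\sigma$. If $s$ is on, then*

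*(a) $t$ is on or $S(s^-)\subseteq S(e^+)$, and*

*(b) $t$ is not off.*

*The same holds with the signs exchanged, and with "on" and "off" exchanged.*

*Proof.* Lemma 2.1(a) gives $S(e^-)\subseteq S(s^+)$. Apply Lemma 2.1(b) to the induced cycle $s^-,t^+,e^+,e^-$. Either $S(s^-)$ and $S(e^+)$ are nested, or $S(t^+)$ and $S(e^-)$ are.

Both $e^+$ and $t^+$ are adjacent to $s^+$, so their subtrees are not contained in $S(s^+)$. This excludes $S(e^+)\subseteq S(s^-)$ and $S(t^+)\subseteq S(e^-)$. Hence $S(s^-)\subseteq S(e^+)$ or $S(e^-)\subseteq S(t^+)$. In the latter case $t$ is on by Lemma 2.1(a). This proves (a).

If $t$ is off, then $S(e^+)\subseteq S(t^-)$ by Lemma 2.1(a). Part (a) now gives $S(e^+)\subseteq S(t^+)$ or $S(s^-)\subseteq S(t^-)$. Each of these contradicts an edge. ∎

*Proof of Theorem 5.1.* For each clause $\ell_1\vee\ell_2\vee\ell_3$, take new variables $z_1,z_2,z_3$ and form the triples of literals
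$$(z_1,z_2,\ell_1),\qquad(z_2,z_3,\ell_2),\qquad(z_3,\bar z_1,\ell_3).$$
List every triple twice, and treat the copies as different triples. Each triple involves three distinct variables. We use two observations.

- **(T1)** If $\varphi$ is satisfiable, then under some assignment every triple $(\alpha,\beta,\gamma)$ either has $\alpha=\beta$ or has the values (false, true, true). To see this, pick a true literal $\ell_k$ in each clause, and make $z_i$ false exactly when $i\le k$.
- **(T2)** An assignment under which every triple has $\alpha=\beta$ or $\gamma$ true satisfies $\varphi$. Indeed, a false clause would give $z_1=z_2=z_3=\bar z_1$.

**The graph.** Each triple $(\alpha,\beta,\gamma)$ has a *block* of 17 vertices, consisting of

- three switches $p,q,r$, called *wires*, which *carry* $\alpha,\beta,\gamma$, respectively;
- five switches $c_1,\dots,c_5$, called the *chain*;
- a vertex $w$.

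All pairs of vertices in a block are adjacent, except for the two vertices of each wire, the pair $w,r^+$, and consecutive vertices of the sequence
$$c_1^-,\ c_1^+,\ c_2^-,\ c_2^+,\ \dots,\ c_5^-,\ c_5^+.\tag{1}$$
Any two wire vertices from different triples are adjacent.

Finally, we add *links*, each of which is a pair of adjacent new vertices.

- Each triple has links $\{a^-,a^+\}$ and $\{b^-,b^+\}$. For each sign $\sigma$, the vertex $a^\sigma$ is adjacent to $p^\sigma$ and $c_1^\sigma$, and $b^\sigma$ is adjacent to $q^\sigma$ and $c_5^\sigma$.
- Each variable $z$, old or new, has a link $\{e_z,e_{\bar z}\}$. If a wire $s$ carries the literal $\lambda$, then $s^+$ is adjacent to $e_\lambda$ and $s^-$ is adjacent to $e_{\bar\lambda}$.

There are no other edges. The purpose of the chain is to make $p$ and $q$ agree unless $r$ is on.

**From an assignment to a model.** Fix an assignment as in (T1). A *fork* $X$ consists of a node $X_2$ with three neighbors $X_1,X_3,X_4$. We attach a fork to a node by joining that node to $X_1$.

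The host tree has a path, the *spine*, with one node for each variable followed by one node for each triple. Attach a fork to each variable node. For each triple, create a path $m_0m_1m_2m_3m_4$ and join $m_1$ to the spine node of the triple. Then attach leaves $K_2,K_4$ to $m_0$, a leaf $g$ to $m_2$, a leaf $K_3$ to $m_3$, and forks $A,B$ to $m_4$. The tree has maximum degree 3.

```
 K2     spine    g     K3       A1 -- A2 -- A3, A4
   \      |      |      |      /
    m0 -- m1 -- m2 -- m3 -- m4
   /                           \
 K4                             B1 -- B2 -- B3, B4
```

Give each wire the value of its literal. Give $c_1$, $c_2$, and the link $a$ the value of $\alpha$. Give $c_3$, $c_4$, $c_5$, and the link $b$ the value of $\beta$. In a pair with value true, call the $+$ vertex *high* and the $-$ vertex *low*. For value false, reverse these names. Call $e_\lambda$ high if $\lambda$ is true, and low otherwise. Then high link vertices are adjacent only to high switch vertices, and low ones only to low ones.

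We assign paths as follows.

- Each link has its own fork $X$, namely $A$ for $a$, $B$ for $b$, and the variable's fork for a variable link. Its low vertex receives $[X_1,X_2]$, and its high vertex receives $[X_2,X_4]$.
- A wire path starts in the fork $X$ of its variable, at $X_1$ if it is low and at $X_3$ if it is high.
- The low and high paths of $p$ end at $A_1$ and $A_3$, respectively. Those of $q$ end at $B_1$ and $B_3$.
- The path of $r^-$ ends at $m_2$. The path of $r^+$ ends at $g$ if $\gamma$ is true, and at $m_1$ otherwise.

The remaining paths are given in the table.

| Vertex | $\alpha,\beta$ true | $\alpha,\beta$ false | $\alpha$ false; $\beta,\gamma$ true |
|---|---|---|---|
| $c_1^-$ | $[m_0,A_1]$ | $[m_0,A_3]$ | $[m_0,A_3]$ |
| $c_1^+$ | $[K_2,A_3]$ | $[m_0,A_1]$ | $[m_0,A_1]$ |
| $c_2^-$ | $[K_2,m_2]$ | $[K_2,A_4]$ | $[K_2,A_4]$ |
| $c_2^+$ | $[K_2,K_3]$ | $[K_2,m_2]$ | $[K_2,m_1]$ |
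| $c_3^-$ | $[m_0,K_3]$ | $[K_2,K_3]$ | $[m_2,K_3]$ |
| $c_3^+$ | $[K_4,K_3]$ | $[m_0,K_3]$ | $[K_4,K_3]$ |
| $c_4^-$ | $[K_4,m_2]$ | $[K_4,K_3]$ | $[K_4,m_2]$ |
| $c_4^+$ | $[K_4,B_4]$ | $[K_4,m_2]$ | $[K_4,B_4]$ |
| $c_5^-$ | $[m_0,B_1]$ | $[K_4,B_3]$ | $[m_0,B_1]$ |
| $c_5^+$ | $[m_0,B_3]$ | $[m_0,B_1]$ | $[m_0,B_3]$ |
| $w$ | $[m_2,g]$ | $[m_2,g]$ | $[m_1,g]$ |

We check every kind of pair.

*Links.* The two link paths in a fork $X$ overlap. Every other path that meets $X$ comes from outside, and there are three possibilities for its end.

- If it ends at $X_1$, it overlaps the low link path and misses the high one.
- If it ends at $X_3$, it contains the low link path and overlaps the high one.
- If it ends at $X_4$, it contains both.

The first two cases are exactly the low and the high vertices of the switches adjacent to the link.

*Wires.* The two paths of a wire are nested. All wire paths contain the spine node of the last variable. Paths of different wires enter different triples or the forks of different variables, so they overlap. A wire path misses all non-wire paths of other triples. Non-wire paths of different triples are also disjoint.

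*Intersections within a block.* In the first two columns, every block path contains $m_1$ and $m_2$, with two exceptions: $w$ contains only $m_2$, and $r^+$ contains only $m_1$ when $\gamma$ is false. In the third column, every block path contains both nodes, except that $c_2^+$ contains only $m_1$ and $c_3^-$ only $m_2$. So the only possible disjoint pairs are $w,r^+$ and $c_2^+,c_3^-$. Both are non-edges.

*Containments within a block.* Only wire paths contain spine nodes. Every chain path contains $m_0$ or $K_3$, and no other path does. The node $g$ lies only on $w$ and, when $\gamma$ is true, on $r^+$, which then contains $w$. It remains to compare chain paths with each other.

The low paths of $c_1,\dots,c_5$ contain $A_1,K_2,K_3,K_4,B_1$, respectively. In each column, the other chain paths through such a node are exactly the high vertices next to that low vertex in (1), and they contain its whole path. A high path lies in no other chain path, since none contains all of its ends that are leaves of the tree. Thus the nested pairs are exactly the consecutive pairs of (1), apart from the disjoint pair $c_2^+,c_3^-$ in the third column. Hence we have a model.

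**From a model to an assignment.** Take any model of $G_\varphi$. A wire carrying $\lambda$ *asserts* $\lambda$ if it is on, and asserts $\bar\lambda$ if it is off. It cannot do both, because its two vertices have different neighborhoods. Nor can two wires assert complementary literals. This follows from Lemma 5.2(b), applied to the link of their variable, after exchanging the signs of each wire that carries the negative literal. Fix an assignment that makes all asserted literals true.

Call the 15 non-wire vertices of a triple *local*. These are its chain vertices, $w$, $a^\pm$, and $b^\pm$. Call the triple *regular* if $S(r^+)\not\subseteq S(v)$ for each of its local vertices $v$.

The 21 vertices of a triple induce a connected subgraph. A local vertex has no neighbor in another triple, whereas $r^+$ has neighbors in every triple. By Lemma 2.1(c), at most one triple is not regular. Hence each triple has a regular copy. Consider such a copy $(\alpha,\beta,\gamma)$.

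*Step 1. The switches $p,c_1$ are both on or both off, and the same holds for $q,c_5$.* By Lemma 2.1(b), at least one of $p,c_1$ is on or off. Call this switch $s$. By Lemma 5.2(a), either the other switch has the same state, or the subtree of a vertex of $s$ lies in $S(a^\sigma)$ for some sign $\sigma$. The vertex $r^+$ is adjacent to both vertices of $s$, but not to $a^\sigma$. So in the second case Lemma 2.1(a) gives $S(r^+)\subseteq S(a^\sigma)$, contrary to regularity. The argument for $q,c_5$ uses the link $b$.

*Step 2. If $\gamma$ is false, then $\alpha=\beta$.* If $S(w)\subseteq S(r^+)$, then $r$ is on by Lemma 2.1(a), so $\gamma$ is true. The reverse inclusion is excluded by regularity. Hence $S(w)$ and $S(r^+)$ are disjoint.

All chain vertices are common neighbors of $w$ and $r^+$, so their subtrees meet pairwise by Lemma 2.1(b). Consecutive subtrees in (1) are therefore nested. Vertices two places apart in (1) are adjacent, so the directions of these inclusions alternate. It follows that $c_1$ and $c_5$ have the same state. By Step 1, so do $p$ and $q$, and hence $\alpha=\beta$.

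By (T2), the assignment satisfies $\varphi$. ∎

## 6. Hardness for Caterpillars and Intermediate Classes

The model in Section 5 can be laid out along a line. This creates new intersections, but we can turn all of them into containments.

**Theorem 6.1.** *If $\varphi$ is satisfiable, then $G_\varphi$ also has a model on a caterpillar.*

*Proof.* Let $S$ be the path model constructed above, and note that distinct vertices have distinct paths. Form a new path $P$ from some of the nodes of the host tree. First list $X_4,X_2,X_1$ for each variable fork $X$. Then list
$$m_1,\ m_2,\ A_1,\ A_2,\ A_4,\ B_1,\ B_2,\ B_4$$
for each triple. Call the nodes listed for one variable or one triple its *zone*.

Let $R(v)$ be the smallest interval of $P$ containing $S(v)\cap P$, and let $Q(v)=R(v)\setminus S(v)$. The set $Q(v)$ consists of exactly the following nodes:

- if $v$ is a wire vertex, the zones of all variables after its own and of all triples before its own;
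- if $v$ is a block vertex whose path enters $B$, the nodes $A_1,A_2,A_4$ of its triple.

Define $u\prec v$ if either

1. $S(u)\subsetneq S(v)$, or
2. $u$ is not a wire vertex and $R(u)\subseteq Q(v)$.

This relation is irreflexive and implies $R(u)\subseteq R(v)$. We verify the other hypotheses of Lemma 3.2.

*Step 1. The relation is transitive.* Let $u\prec v\prec x$. If $v\prec x$ is of type 2, then $v$ is not a wire vertex, so neither is $u$. As $R(u)\subseteq R(v)\subseteq Q(x)$, we get $u\prec x$.

Now let $v\prec x$ be of type 1. If $u\prec v$ is also of type 1, we are done. Otherwise $Q(v)\ne\varnothing$. Then $v,x$ either form a wire or are chain vertices whose paths enter the same fork $B$. In both cases $Q(x)=Q(v)$, so $u\prec x$.

*Step 2. Adjacent vertices are incomparable and have intersecting intervals.* A path of the model through $m_0$, $K_2$, or $K_4$ contains $m_1$. One through $g$, $m_3$, $m_4$, or $K_3$ contains $m_2$. One through the node $X_3$ of any fork contains $X_2$. So two intersecting paths share a node of $P$, unless both are wire paths. The intervals of all wire vertices contain the last node of the last variable zone. Thus intersecting paths have intersecting intervals. It also follows that a pair of type 2 has disjoint paths, so comparable vertices are non-adjacent.

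*Step 3. Non-adjacent vertices $u,v$ with intersecting intervals are comparable.* This is clear if their paths meet, so assume that they do not. Then at most one of them is a wire vertex. The interval of a non-wire vertex lies within its own zone. Suppose that $v$ is a wire vertex and $u$ belongs to neither its triple nor its variable. Then the zone of $u$ lies in $Q(v)$, so $u\prec v$.

Up to symmetry, the remaining case is that $u$ and $v$ belong to the same variable or the same triple, and their intervals meet in its zone. A common node must lie in $Q(u)$ or $Q(v)$, say in $Q(v)$. This node is therefore in the fork $A$ of their common triple, and the path of $v$ contains $m_2$ and enters $B$. Every vertex of this block whose interval meets $A$ has $m_2$ on its path. So $u$ is not a block vertex. Hence $u\in\{a^-,a^+\}$, and $u\prec v$.

Lemma 3.2 now gives a model on $P$ with leaves attached, which is a caterpillar. ∎

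**Corollary 6.2.** *Let $\mathcal C$ be a class of subtree overlap graphs. Suppose that $\mathcal C$ contains every graph that has both a model by paths in a tree of maximum degree 3 and a model on a caterpillar. Then recognizing $\mathcal C$ is NP-hard. In particular, recognizing overlap graphs of paths in a tree is NP-complete.*

*Proof.* By Theorems 5.1 and 6.1, we have $G_\varphi\in\mathcal C$ if and only if $\varphi$ is satisfiable.

For membership in NP, take a model by paths. Restrict the host to the smallest subtree containing all ends of paths, and suppress each node of degree 2 that is not such an end. This preserves intersections and containments, and leaves at most $4|V|$ nodes. ∎

## 7. Conclusions

We have shown that recognition is NP-complete for subtree overlap graphs, and hence for subtree filament graphs. The attachment digraph locates the difficulty: once the containments have been chosen, a host tree can be grown leaf by leaf, but choosing them is hard. Since a proposed model is easy to check, our results also apply to the search problem. Unless P = NP, no polynomial-time algorithm finds a subtree model for every interval filament graph, even if it may use any host tree.

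Our proofs of non-representability use the host tree only through Lemma 2.1(b). They therefore exclude overlap representations by any family of sets whose intersection graph has no induced 4-cycle.

Two questions remain. We do not know whether the yes-instances in Corollary 6.2 can be taken to be polygon-circle graphs, or whether they can be given host trees with a bounded number of leaves. Two leaves would not suffice unless P = NP, since the yes-instances would then be circle graphs.
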